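\documentclass[]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\di}{\operatorname{div}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}

\title[]{A Short Proof of the Local Faber-Krahn inequality\\ for Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local Faber-Krahn inequality of Lierl \& Steinerberger. Let $u \not\equiv 0$ solve $\di(A \nabla u) + Vu = 0$ with Dirichlet conditions on a bounded domain $\Omega \subset \R^n$, $n \geq 3$, where $A$ is measurable and uniformly elliptic. If $|u|$ is maximal at $x_0$ and $T(x_0)$ is the median exit time of the associated diffusion started there, then
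$$ \| V^+ \|_{L^{\frac{n}{2},1}(\Omega \cap B)} \geq c > 0 $$
for some ball $B$ of radius $T(x_0)^{1/2}$. We obtain this by applying the classical Faber-Krahn inequality to the level sets of one auxiliary function. The Feynman-Kac formula, Khasminskii's lemma and heat kernel bounds are not needed. The proof also shows that $B$ can be found within distance $\lesssim T(x_0)^{1/2}$ of $x_0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Faber-Krahn inequalities.}
A small membrane cannot vibrate at a low frequency: by the Faber-Krahn inequality, the first Dirichlet eigenvalue of a domain $\Omega \subset \R^n$ satisfies $\lambda_1(\Omega) \geq c_n |\Omega|^{-2/n}$. If $n \geq 3$ and one does not ask for the best constant, this follows at once from the inequalities of H\"older and Sobolev. Indeed, for all $\psi \in W_0^{1,2}(\Omega)$,
\begin{equation} \label{eq:FK}
\int_{\Omega} \psi^2 \, dx \leq |\{\psi \neq 0\}|^{\frac2n} \, \|\psi\|_{L^{\frac{2n}{n-2}}}^2 \leq C_n \, |\{\psi \neq 0\}|^{\frac2n} \int_{\Omega} |\nabla \psi|^2 \, dx.
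\end{equation}
The same principle applies to Schr\"odinger equations. If $\Delta u + Vu = 0$ has a nontrivial solution vanishing on $\partial\Omega$, then
$$ |\Omega|^{\frac2n - \frac1r} \, \|V\|_{L^r(\Omega)} \geq c > 0 \qquad \mbox{for } r > n/2.$$
This is due to De Carli \& Hudson \cite{DH} for $r = \infty$ and to De Carli, Edward, Hudson \& Leckband \cite{DEHL} in general. The proof in \cite{DEHL} tests the equation with $u$ and applies the Sobolev inequality.

\subsection{Location of the maximum.}
Bounds in terms of $|\Omega|$ say little when the domain is long and thin. Lieb \cite{lieb} proved that $\Omega$ contains most of some ball of radius $\sim \lambda_1(\Omega)^{-1/2}$. Georgiev \& Mukherjee \cite{GM}, using a hitting estimate of Steinerberger \cite{stein}, showed that this ball can be centered at a maximum of the eigenfunction; Charron \& Mangoubi \cite{CM} give a heat kernel version of their argument. Rachh \& Steinerberger \cite{RS} extended the result to bounded potentials.

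Lierl \& Steinerberger \cite{LS} then joined the two lines of research in the scale-invariant inequality stated in the abstract. Their proof starts from the Feynman-Kac formula and removes the exponential by the Cauchy-Schwarz inequality and Khasminskii's lemma. It then integrates Aronson's Gaussian heat kernel bound in time and estimates the resulting convolution by O'Neil's inequality on a covering of $\R^n$. Biswas \& Lierl \cite{BL} carried the theorem over to metric measure spaces, again by way of the Feynman-Kac formula and heat kernel bounds.

\subsection{Some motivation.}
Our point is that the local inequality can be proved in the manner of the global one, by testing the equation. Suppose that $x_0 = 0$, $T(0) = 1$ and $u \leq u(0) = 1$. We will estimate the maximum of
$$ w = \Big( u - h - \frac{|x|}{R} \Big)^+, \qquad \mbox{where} \quad -\di(A\nabla h) + h = 1, \quad h|_{\partial \Omega} = 0.$$
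The function $h$ carries the information about the exit time: $h(0)$ is bounded away from $1$, so $w(0)$ is bounded away from $0$. The cone $|x|/R$ confines $w$ to a ball of radius $R$. Because of the zeroth order term in the equation for $h$, the error caused by the cone tends to $0$ as $R \to \infty$, and the height of $w$ must then come from the potential.

The individual devices are old. Comparing $u$ at its maximum with a survival probability is the idea behind \cite{stein, RS, LS}, and $h$ is the landscape function of $-\di(A\nabla) + 1$ in the sense of Filoche \& Mayboroda \cite{FM}. Bounding a maximum through truncations and the measure of level sets is the method of De Giorgi, Stampacchia \cite{stamp}, Maz'ya \cite{mazya} and Talenti \cite{talenti}; it is well known to lead to the space $L^{\frac n2,1}$, see for example Sakellaris \cite{sak}. What we contribute is the choice of $w$ and the observation that this method, carried out in full below, then gives the whole theorem.

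\section{Main result}

\subsection{Setup.}
Let $\Omega \subset \R^n$, $n \geq 3$, be a bounded domain and let $A = A(x)$ be a measurable real matrix with
\begin{align*} \tag{uniform ellipticity}
\langle A \xi, \xi \rangle \geq \lambda |\xi|^2, \qquad |A\xi| \leq \Lambda |\xi|, \qquad \forall \xi \in \R^n,
\end{align*}
where $0 < \lambda \leq \Lambda < \infty$. For symmetric $A$ this says that the eigenvalues lie in $[\lambda, \Lambda]$. The constants hidden in $\lesssim$ and $\gtrsim$ depend only on $n$, $\lambda$ and $\Lambda$. We study
\begin{align} \begin{split} \label{eq:equation}
\di(A \nabla u) + Vu &= 0 \quad \mbox{ in } \Omega,\\
u|_{\partial \Omega} &= 0,
\end{split} \end{align}
with $V$ real and measurable, in the sense of distributions: $u \in W_0^{1,2}(\Omega)$, $Vu \in L^1_{\rm loc}(\Omega)$, and $\int \langle A \nabla u, \nabla \varphi \rangle \, dx = \int V u \varphi \, dx$ for all $\varphi \in C_c^{\infty}(\Omega)$. A point value $u(x_0)$ is understood as the limit of the averages of $u$ over small balls around $x_0$, so $u$ need not be continuous. The Lorentz norm is
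\begin{equation} \label{eq:lorentz}
\|f\|_{L^{\frac n2,1}(E)} = \frac n2 \int_0^{\infty} |\{x \in E : |f(x)| > t\}|^{\frac2n} \, dt.
\end{equation}

Let $(X_t)_{t \geq 0}$ be the diffusion generated by $\di(A \nabla)$ with Dirichlet conditions on $\Omega$, and let $\tau$ be its exit time. That this operator is the generator means that, for $\alpha > 0$ and bounded Borel functions $f$, the resolvent
\begin{equation} \label{eq:resolvent}
v(x) = \E_x \int_0^{\tau} e^{-\alpha t} f(X_t) \, dt \qquad \mbox{solves} \qquad -\di(A \nabla v) + \alpha v = f
\end{equation}
weakly, with $v \in W_0^{1,2}(\Omega) \cap C(\Omega)$; see \cite{stroock} and \cite[Chapter 4]{FOT} for the construction of the process. For rough $A$, the existence of a continuous representative is the De Giorgi-Nash theorem. It is what gives a meaning to the process started at an individual point, and hence to the following definition from \cite{LS}. We use no quantitative form of it.

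\begin{definition}
The \emph{median exit time} at $x \in \Omega$ is
$$ T(x) := \inf \left\{ t > 0 : \P_x(\tau \leq t) \geq 1/2 \right\}.$$
\end{definition}

Since $\Omega$ is open and bounded, $0 < \tau < \infty$ almost surely, and so $0 < T(x) < \infty$. Distribution functions are right-continuous, so $\P_x(\tau \leq T(x)) \geq 1/2$.

\subsection{Main result.}
The following is \cite[Theorem 1]{LS}, with an added bound on the position of the ball.

\begin{theorem} \label{thm:1}
Let $n \geq 3$. There are constants $c, K > 0$, depending only on $n, \lambda, \Lambda$, with the following property. Whenever $u$ is a nontrivial solution of \eqref{eq:equation} and $|u|$ attains its global maximum at $x_0 \in \Omega$, we have
$$ \| V^+ \|_{L^{\frac n2,1}(\Omega \cap B)} \geq c $$
for some ball $B$ of radius $T(x_0)^{1/2}$ whose center is within distance $K\, T(x_0)^{1/2}$ of $x_0$.
\end{theorem}

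\begin{rem} We add a few comments on the statement.
\begin{enumerate}
\item As in \cite{LS}, it is enough that $x_0$ be a positive global maximum or a negative global minimum of $u$. The probability $1/2$ may also be replaced by any $\eta \in (0,1)$, which turns $1/(2e)$ into $\eta/e$ below and makes $c$ and $K$ depend on $\eta$.
\item The argument in \cite{LS} does not locate $B$, because Khasminskii's lemma takes a supremum over all starting points.
\item The ball cannot always be centered at $x_0$. For the Laplacian on the unit ball, $\E_0 \tau = 1/(2n)$, so $T(0) \leq 1/n$ by Markov's inequality. Take a smooth function $0 < u \leq 1$ that equals $1$ on $B(0,2/3)$ and $|x|^{2-n} - 1$ near the boundary. Then $V = -\Delta u/u$ is bounded and vanishes on $B(0,T(0)^{1/2})$.
\item The theorem is false for $n = 2$, where one of the geometric series in Section \ref{sec:sum} has ratio $1$. A substitute is given in \cite[Theorem 2]{LS}; we do not treat it here.
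\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{thm:1}}

We first define $w$ and bound its maximum from below. We then estimate how far one can raise a level before the measure of the level set of $w$ is halved, and finally we add up these increments.

\subsection{A preliminary lower bound.}
Write $T = T(x_0)$. The change of variables $x = x_0 + T^{1/2} y$ replaces $V$ by $T\,V(x_0 + T^{1/2}y)$ and $\tau$ by $\tau/T$. It preserves $\lambda$, $\Lambda$ and the Lorentz norm of the potential. After dividing $u$ by $u(x_0)$, we may therefore assume
$$ x_0 = 0, \qquad T(0) = 1, \qquad u \leq u(0) = 1.$$
Let $h(x) = 1 - \E_x e^{-\tau}$, so that $0 \leq h \leq 1$. By \eqref{eq:resolvent} with $\alpha = 1$ and $f \equiv 1$, the function $h$ is continuous, lies in $W_0^{1,2}(\Omega)$ and solves
\begin{equation} \label{eq:h}
-\di(A \nabla h) = 1 - h.
\end{equation}
For a radius $R > 0$ to be chosen later, let $B_R = B(0,R)$ and
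$$ w = \Big( u - h - \frac{|x|}{R} \Big)^+ \in W^{1,2}(\Omega).$$
Then $w \leq u^+$, $w \leq 1-h$, and $w$ vanishes outside $B_R$. Averaging over small balls around the origin gives
\begin{equation} \label{eq:lower}
\|w\|_{L^{\infty}} \geq u(0) - h(0) = \E_0 e^{-\tau} \geq \frac{\P_0(\tau \leq 1)}{e} \geq \frac{1}{2e}.
\end{equation}

\subsection{An energy estimate.}

\begin{lemma} \label{lem:levels}
Let $k \geq 0$ and $d, m > 0$ satisfy $|\{w > k\}| \leq m$ and $|\{w \geq k + d\}| \geq m/2$. Then
$$ d \lesssim m^{\frac2n - 1} \int_{\{w > k\}} V^+ dx + \frac{m^{\frac{1}{2n}}}{R}.$$
\end{lemma}

\begin{proof}
Let $E = \{w > k\}$ and $\psi = \min\{(w-k)^+, d\}$. Since $0 < u \leq 1$ on $E$, testing \eqref{eq:equation} with $\psi$ gives
\begin{equation} \label{eq:test}
\int_{\Omega} \langle A \nabla u, \nabla \psi \rangle \, dx \leq d \int_E V^+ dx.
\end{equation}
To justify this for arbitrary $V$, take $\varphi_i \in C_c^{\infty}(\Omega)$ with $\varphi_i \to u$ in $W^{1,2}$. The functions $\psi_i = \min\{\psi, \varphi_i^+\}$ are bounded and compactly supported, hence admissible by mollification. They satisfy $Vu\psi_i \leq d\, V^+ 1_E$ and converge in $W^{1,2}$ to $\min\{\psi, u^+\} = \psi$. This proves \eqref{eq:test} and shows that $\psi \in W_0^{1,2}(\Omega)$.

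We now test \eqref{eq:h} with $\psi$ and subtract. As $1 - h \geq w \geq \psi$, we get
$$ \int_{\Omega} \langle A \nabla (u-h), \nabla \psi \rangle \, dx + \int_{\Omega} \psi^2 \, dx \leq d \int_E V^+ dx.$$
Almost every point at which $\nabla \psi \neq 0$ lies in $E$ and satisfies $\nabla (u - h) = \nabla \psi + x/(R|x|)$. Therefore
$$ \langle A \nabla (u-h), \nabla \psi \rangle \geq \lambda |\nabla \psi|^2 - \frac{\Lambda}{R} |\nabla \psi| \geq \frac{\lambda}{2} |\nabla \psi|^2 - \frac{\Lambda^2}{2 \lambda R^2} 1_E,$$
and so
$$ \int_{\Omega} \left( |\nabla \psi|^2 + \psi^2 \right) dx \lesssim d \int_E V^+ dx + \frac{m}{R^2}.$$
On the other hand, $\psi$ vanishes outside a set of measure at most $m$ and equals $d$ on a set of measure at least $m/2$. By the Faber-Krahn inequality \eqref{eq:FK}, the left-hand side is $\gtrsim (m^{-2/n} + 1)\, d^2 m$. Dividing by $(m^{-2/n} + 1)\,m$, and using $m^{-2/n} + 1 \geq m^{-1/n}$ in the last term, we arrive at
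$$ d^2 \lesssim d \, m^{\frac2n - 1} \int_E V^+ dx + \frac{m^{\frac1n}}{R^2}.$$
One of the two terms on the right is $\gtrsim d^2$, and either case gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}.} \label{sec:sum}
For $j \geq 0$, let
$$ m_j = 2^{-j} |B_R| \qquad \mbox{and} \qquad k_j = \min \left\{ k \geq 0 : |\{w > k\}| \leq m_j \right\}.$$
The minimum exists by right-continuity. We have $k_0 = 0$, and $k_j$ increases to $\|w\|_{L^{\infty}}$. If $k_{j+1} > k_j$, then $|\{w > k\}| > m_j/2$ for all $k \in [k_j, k_{j+1})$, and hence $|\{w \geq k_{j+1}\}| \geq m_j/2$. In that case Lemma \ref{lem:levels} applies with $k = k_j$, $d = k_{j+1} - k_j$ and $m = m_j$. Setting $\mu(t) = |\{x \in \Omega \cap B_R : V(x) > t\}|$, we also have
$$ \int_{\{w > k_j\}} V^+ dx = \int_0^{\infty} |\{w > k_j\} \cap \{V > t\}| \, dt \leq \int_0^{\infty} \min\{m_j, \mu(t)\} \, dt.$$
Summing over $j$ gives
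$$ \|w\|_{L^{\infty}} = \sum_{j=0}^{\infty} (k_{j+1} - k_j) \lesssim \int_0^{\infty} \sum_{j=0}^{\infty} m_j^{\frac2n - 1} \min\{m_j, \mu(t)\} \, dt + \frac1R \sum_{j=0}^{\infty} m_j^{\frac{1}{2n}}.$$
Only geometric series remain. The last sum is $\lesssim |B_R|^{\frac{1}{2n}} \lesssim R^{1/2}$. Because $0 < 2/n < 1$, the sum under the integral is
$$ \sum_{m_j \leq \mu(t)} m_j^{\frac2n} + \sum_{m_j > \mu(t)} \mu(t)\, m_j^{\frac2n - 1} \lesssim \mu(t)^{\frac2n}.$$
By \eqref{eq:lorentz} and \eqref{eq:lower}, there is thus a constant $C = C(n,\lambda,\Lambda)$ such that
$$ \frac{1}{2e} \leq C \, \|V^+\|_{L^{\frac n2,1}(\Omega \cap B_R)} + \frac{C}{\sqrt{R}} \qquad \mbox{for all } R > 0.$$
The choice $R = K := (4eC)^2$ yields
$$ \|V^+\|_{L^{\frac n2,1}(\Omega \cap B_K)} \geq \frac{1}{4eC}.$$
Finally, cover $B_K$ by $N = N(n,K)$ unit balls with centers in $B_K$. Since $2/n \leq 1$, the quantity \eqref{eq:lorentz} is subadditive in the set $E$. One of these unit balls $B$ therefore satisfies
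$$ \|V^+\|_{L^{\frac n2,1}(\Omega \cap B)} \geq \frac{1}{4eCN} =: c,$$
which proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BL} A. Biswas and J. Lierl, Faber-Krahn type inequalities and uniqueness of positive solutions on metric measure spaces, J. Funct. Anal. 278 (2020); arXiv:1810.11577.

\bibitem{CM} P. Charron and D. Mangoubi, The inner radius of nodal domains in high dimensions, arXiv:2306.00159.

\bibitem{DEHL} L. De Carli, J. Edward, S. Hudson and M. Leckband, Minimal support results for Schr\"odinger equations, Forum Math. 27 (2015), 343--371.

\bibitem{DH} L. De Carli and S. Hudson, A Faber-Krahn inequality for solutions of Schr\"odinger's equation, Adv. Math. 230 (2012), 2416--2427.

\bibitem{FM} M. Filoche and S. Mayboroda, Universal mechanism for Anderson and weak localization, Proc. Natl. Acad. Sci. USA 109 (2012), 14761--14766.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter, Berlin, 2011.

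\bibitem{GM} B. Georgiev and M. Mukherjee, Nodal geometry, heat diffusion and Brownian motion, Anal. PDE 11 (2018), 133--148.

\bibitem{lieb} E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, Invent. Math. 74 (1983), 441--448.

\bibitem{LS} J. Lierl and S. Steinerberger, A local Faber-Krahn inequality and applications to Schr\"odinger equations, Comm. Partial Differential Equations 43 (2018), 66--81; arXiv:1711.07541.

\bibitem{mazya} V. G. Maz'ya, On weak solutions of the Dirichlet and Neumann problems, Trudy Moskov. Mat. Obshch. 20 (1969), 137--172.

\bibitem{RS} M. Rachh and S. Steinerberger, On the location of maxima of solutions of Schr\"odinger's equation, Comm. Pure Appl. Math. 71 (2018), 1109--1122.

\bibitem{sak} G. Sakellaris, Scale invariant regularity estimates for second order elliptic equations with lower order coefficients in optimal spaces, arXiv:2005.14086.

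\bibitem{stamp} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier (Grenoble) 15 (1965), 189--257.

\bibitem{stein} S. Steinerberger, Lower bounds on nodal sets of eigenfunctions via the heat flow, Comm. Partial Differential Equations 39 (2014), 2240--2261.

\bibitem{stroock} D. W. Stroock, Diffusion semigroups corresponding to uniformly elliptic divergence form operators, S\'eminaire de Probabilit\'es 22 (1988), 316--347.

\bibitem{talenti} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\end{thebibliography}

\end{document}
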